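\documentclass{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cxy}{\mathbb{C}[\mathbf{x},\mathbf{y}]}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ht}{\widetilde H}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Diagonal Coinvariants along a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q_n$ be the quotient of $\C[x_1,y_1,\dots,x_n,y_n]$ by the polarized power sums of positive degree in $y$. We prove that $Q_n$ is sequentially Cohen--Macaulay and that its dimension filtration is generated by squarefree monomials in $y$. The layer of dimension $k$ has an explicit free resolution, and its Frobenius characteristic is $\nabla E_{n,k}/(q;q)_k$. The factorization of $\nabla e_n$ at $q=1$ then becomes a comparison between two fibers of a free module. We also find all the associated primes of $Q_n$ and their multiplicities.
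\end{abstract}

\section{Introduction}

We first recall the setting in which our question arises. Write $\Cxy=\C[x_1,y_1,\dots,x_n,y_n]$ and $p_{r,s}=\sum_i x_i^ry_i^s$. The ring of diagonal coinvariants is
$$DR_n=\Cxy/(p_{r,s}: r+s>0).$$
Haiman \cite{H1,H2} proved that its bigraded Frobenius characteristic is $\nabla e_n$. On the way to the $q,t$-Catalan theorem, Garsia and Haglund \cite{GH} split $e_n$ into pieces $E_{n,1},\dots,E_{n,n}$. By the theorem of Carlsson and Mellit \cite{CM}, $\nabla E_{n,k}$ enumerates the parking functions with exactly $k$ cars on the main diagonal. The Delta Conjecture \cite{HRW} extends the parking function formula for $\nabla e_n$. Romero \cite{R} proved it at $q=1$. Its rise version was later proved in \cite{DM,BHMPS}, and its valley version in \cite{BGLQZ}.

The case $q=1$ is accessible because everything factors there. A modified Macdonald polynomial becomes a product over its columns, which is the starting point of \cite{R}. A parking function may be cut at its returns to the diagonal, so that
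$$\sum_{n\ge 0}\nabla e_n\Big|_{q=1}=\Big(1-\sum_{n\ge1}\nabla E_{n,1}\Big|_{q=1}\Big)^{-1}.$$
Nothing in the definition of $DR_n$ suggests such a factorization. We look for the algebraic structure behind it, and we ask that this structure retain the parameter $q$.

It appears once the points $(x_i,y_i)$ are allowed to move along the line $y=0$. Set
$$Q_n=\Cxy/(p_{r,s}: s>0).$$
For $D\subseteq[n]$ let $y_D=\prod_{i\in D}y_i$, and let $J_k$ be the ideal of $Q_n$ generated by the $y_D$ with $|D|=n-k$. We obtain a chain
$$0=J_0\subseteq J_1\subseteq\dots\subseteq J_n=Q_n .$$
Our main result is that the layer $L_k=J_k/J_{k-1}$ has the following properties.
\begin{enumerate}
\item It is Cohen--Macaulay of dimension $k$. Thus $Q_n$ is sequentially Cohen--Macaulay in the sense of Stanley \cite{St}, and $J_k$ is its largest submodule of dimension at most $k$.
\item Near a point where $x_1,\dots,x_n$ take exactly $k$ values, it is a tensor product of $k$ first layers, one for each value.
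\item It is free over $\C[p_{1,0},\dots,p_{k,0}]$, and
\begin{equation}\label{main}
\Frob L_k=\frac{\nabla E_{n,k}}{(1-q)(1-q^2)\cdots(1-q^k)}.
\end{equation}
\end{enumerate}
For $n=3$ we have $J_1=(y_1y_2,y_1y_3,y_2y_3)$ and $J_2=(y_1,y_2,y_3)$, and the three layers have characteristics
$$\frac{t^2s_{21}+(qt^2+t^3)s_{111}}{1-q},\qquad
\frac{t(1+q)(s_{21}+qs_{111})}{(1-q)(1-q^2)},\qquad
\frac{s_3+(q+q^2)s_{21}+q^3s_{111}}{(1-q)(1-q^2)(1-q^3)}.$$

The filtration descends to $DR_n$, where it gives
\begin{equation}\label{quot}
\Frob\big(DR_n/(y_D:|D|=n-k)\big)=\sum_{j>k}\nabla E_{n,j}.
\end{equation}
It also shows that $Q_n$ has one associated prime for each set partition $\pi$ of $[n]$, with multiplicity $\prod_{B\in\pi}(|B|-1)^{|B|-1}$.

The closest earlier work known to us is that of Carlsson and Oblomkov \cite{CO}, who filter the finite-dimensional ring $DR_n$ by $\C[\mathbf x]$-submodules using the descent order on monomials in $y$. Our tools come mostly from Haiman. The essential one is the strong form of his polygraph theorem, which serves in \cite{H1} as an induction hypothesis. The plan of combining a local product structure with a depth estimate is also his. The Euler characteristic of the unfiltered complex $K$ below is of the kind used in \cite{CM2} to reprove the Shuffle Theorem. We do not obtain the analogous statement for the Delta Conjecture itself; it is left as a question at the end.

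The paper is arranged as follows. We collect the results we quote and prove an identity in $J_1$. We then filter a resolution of $Q_n$, show that its graded pieces factor, and deduce that they resolve the $L_k$. Finally we construct $k$ extra operators on $L_k$ and use them to prove \eqref{main} and \eqref{quot}.

\section{Definitions and Formulations}

We use plethystic notation, with $M=(1-q)(1-t)$ and $(u;q)_k=(1-u)(1-uq)\cdots(1-uq^{k-1})$. The parameters $q$ and $t$ record the degrees in $\mathbf x$ and $\mathbf y$. The functions $E_{n,k}$ are defined in \cite{GH} by
\begin{equation}\label{defE}
e_n\Big[X\frac{1-u}{1-q}\Big]=\sum_{k=1}^n\frac{(u;q)_k}{(q;q)_k}E_{n,k}.
\end{equation}
Setting $u=q$ gives $e_n=\sum_kE_{n,k}$.

Let $S=\C[x_1,\dots,x_n]$, $P_i=(x_i,y_i)$ and $p_r=p_{r,0}$, so that $p_0=n$. For a polynomial $f(z,w)$ put $\tr f=\sum_if(P_i)$. Then $Q_n$ is the quotient of $\Cxy$ by all the elements $\tr(wf)$.

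A polynomial in $n+a$ points of the plane defines a function of pairs $(P,\varphi)$, where $P=(P_1,\dots,P_n)$ and $\varphi:[a]\to[n]$, by evaluation at $(P_1,\dots,P_n,P_{\varphi(1)},\dots,P_{\varphi(a)})$. These functions form the polygraph ring $R(n,a)$. Let $R^m(n,a)$ be the ring of their restrictions to the pairs for which
$$\#\{j\notin\varphi([a]) : y_j=0\}\ge m .$$
With $\mathbf x$ and $\mathbf y$ interchanged, this is the coordinate ring of the reduced subarrangement $Y(m,n,a)$ of the polygraph $Z(n,a)$ in \cite{H1}.

Let $H_n$ be the Hilbert scheme of $n$ points in the plane, $\cB$ its tautological bundle, and $\cP$ the Procesi bundle. The latter is a sheaf of $\Cxy$-algebras with an action of $S_n$. We quote four results.

\begin{itemize}
\item[(A)] (\cite[Section 4]{H1}) Each $R^m(n,a)$ is a free $S$-module.
\item[(B)] (\cite{H1,H2}) The sequence $y_1,\dots,y_n$ is regular on $\cP$, and the fiber of $\cP$ at the fixed point $\mu$ has characteristic $\Ht_\mu$. Moreover $H^0(\cP\otimes\cB^{\otimes a})=R(n,a)$.
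\item[(C)] (\cite{BL}) $H^i(H_n,\cP\otimes\cP)=0$ for $i>0$. Here $\cP\otimes\cP\cong\cP^*\otimes\mathcal O(1)\otimes\cP$.
\item[(D)] (The acyclicity lemma \cite{PS}) Let $0\to C_r\to\dots\to C_0$ be a complex of finite free modules over a Noetherian local ring of depth at least $r$. If its homology in positive degrees has finite length, then that homology is zero.
\end{itemize}

Let $\Lambda=\bigoplus_a\Lambda^a$ be the exterior algebra on generators $v_1,\dots,v_n$, which are permuted by $S_n$. We define
$$K=\bigoplus_aK_a\subseteq\Cxy\otimes\Lambda$$
to be the $\Cxy$-subalgebra generated by the elements $\langle f\rangle=\sum_if(P_i)v_i$. The coefficients of $\langle f_1\rangle\cdots\langle f_a\rangle$ are the maximal minors of the matrix $(f_s(P_i))$. Hence $K_a$ is the part of $R(n,a)$ that alternates in the $a$ extra points. The Koszul differential $d$, the derivation with $dv_i=y_i$, sends $\langle f\rangle$ to $\tr(wf)$. It therefore preserves $K$, and $H_0(K)=Q_n$.

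There is a second description of $K$. Put $N=H^0(\cP\otimes\cP)$, and write $P'_i=(x'_i,y'_i)$ for the variables acting on the second factor. A symmetric polynomial acts in the same way through either factor. For a module $E$ over the second copy of $S_n$, let $E[a]=(E\otimes\Lambda^a)^{S_n}$.

The natural map $\bigwedge^a\cB\to\cP[a]$ is a map of bundles of rank $\binom na$. On the open set where some linear form generates $\cB$ as an algebra, it is an isomorphism by Solomon's theorem \cite{So}. The complement of this set has codimension at least two, so the map is an isomorphism everywhere. Now (B) gives a $\Cxy$-linear isomorphism
\begin{equation}\label{KN}
K_a\cong N[a],\qquad \langle f_1\rangle\cdots\langle f_a\rangle\longmapsto\prod_{s=1}^a\Big(\sum_if_s(P'_i)v_i\Big).
\end{equation}
Let $\iota_g$ be the derivation of $N\otimes\Lambda$ that sends $v_i$ to $g(P'_i)$. Under \eqref{KN} it sends $\langle f\rangle$ to $\tr(gf)$. In particular $\iota_w=d$. Finally, set
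$$W_b=\big(N/(y'_1,\dots,y'_n)N\big)[b].$$

\begin{proposition}\label{pK}
The complex $K$ is exact in positive degrees, and $W_0=Q_n$. If the $v_i$ are given degree zero, then
$$\sum_b(-u)^b\Frob W_b=\nabla e_n\Big[X\frac{1-u}{1-q}\Big].$$
\end{proposition}
\begin{proof}
By (B), the Koszul complex of $y'_1,\dots,y'_n$ on $\cP\otimes\cP$ is exact in positive degrees. By (C) its terms have no higher cohomology, so the complex of sections $(N\otimes\Lambda,\iota_w)$ is also exact in positive degrees. Taking invariants gives the first two claims.

Use the alphabet $Y$ for the second copy of $S_n$. In the customary notation of \cite{GH}, the fixed point formula \cite{H2} and the Macdonald--Cauchy identity give
$$\Frob N=\sum_{\mu\vdash n}\frac{T_\mu\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu}=\nabla e_n\Big[\frac{XY}{M}\Big],$$
where $\nabla$ acts on $X$. Dividing by the regular sequence $\mathbf y'$ replaces $Y$ by $Y(1-t)$. The operation $E\mapsto\sum_b(-u)^bE[b]$ then evaluates $Y$ at $1-u$.
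\end{proof}

\section{An identity in the first layer}

Let $\bar x=p_1/n$.

\begin{proposition}\label{pfirst}
In $Q_n$ we have $y_i^n=0$ and $y_{[n]}=0$. Thus $Q_n$ is finite over $S$ and $J_0=0$. Furthermore
$$x_i\,y_{[n]\setminus i}=\bar x\,y_{[n]\setminus i},$$
and $p_r$ acts on $J_1$ as $n\bar x^{\,r}$.
\end{proposition}
\begin{proof}
Let $b(z,w)$ be divisible by $w$. All the power sums of $b(P_1),\dots,b(P_n)$ vanish in $Q_n$, so $\prod_j(1+sb(P_j))=1$. Consequently
$$\prod_{j\ne i}(1+sb(P_j))=\sum_{r\ge0}(-sb(P_i))^r .$$
With $b=w$, the coefficients of $s^n$ in these two identities give the first claim. For any $b$, the coefficient of $s^{n-1}$ gives
$$\prod_{j\neq i}b(P_j)=(-b(P_i))^{n-1}.$$
Take $b=w(1+\epsilon z^r)$ and compare the terms of order $0$ and $1$ in $\epsilon$. We get
$$y_{[n]\setminus i}=(-y_i)^{n-1},\qquad
y_{[n]\setminus i}\sum_{j\ne i}x_j^r=(n-1)x_i^r(-y_i)^{n-1}.$$
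Hence $p_r\,y_{[n]\setminus i}=nx_i^r\,y_{[n]\setminus i}$. The case $r=1$ allows us to replace $x_i$ by $\bar x$.
\end{proof}

\section{The filtration}

Call an index $j$ \emph{bare} in a monomial of $\Cxy\otimes\Lambda$ if neither $y_j$ nor $v_j$ occurs in it. For example, when $n=4$ the bare indices of $x_1^2y_2y_3v_3$ are $1$ and $4$. Let $F_k$ consist of the elements of $K$ in which every monomial has at most $k$ bare indices. The differential trades $v_j$ for $y_j$, so it does not change the bare indices. We therefore have subcomplexes
$$0=F_{-1}\subseteq F_0\subseteq\dots\subseteq F_n=K,$$
and we put $G_k=F_k/F_{k-1}$.

\begin{proposition}\label{pfree}
For $0\le k\le n$, the terms of $G_k$ are free $S$-modules, and they vanish in homological degrees above $n-k$. Also $H_0(K/F_k)=Q_n/J_k$.
\end{proposition}
\begin{proof}
Write an element of $K_a$ as $\sum_{|T|=a}g_Tv_T$. As an alternating function of $(P,\varphi)$, it is zero if $\varphi$ is not injective, and it is $\pm g_T(P)$ if $\varphi$ has image $T$. It lies in $F_{k-1}$ exactly when each $g_T$ vanishes wherever at least $k$ of the $y_j$ with $j\notin T$ are zero. Thus $(K/F_{k-1})_a$ is the alternating part of $R^k(n,a)$. This is a graded direct summand, so it is free by (A). The terms of $G_k$ are kernels of surjections between such modules, and are free as well.

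A monomial of exterior degree $a$ has at most $n-a$ bare indices, which gives the vanishing. In degree zero, $F_k$ is the ideal of $\Cxy$ generated by the $y_D$ with $|D|=n-k$, which gives the last claim.
\end{proof}

All of our objects can be built from the points indexed by a nonempty subset $U\subseteq[n]$. We then write $K(U)$, $G_k(U)$ and $L_k(U)$. We set $L_0=0$, and $L_k(U)=0$ for $k>|U|$.

\begin{proposition}\label{pfactor}
Let $[n]=U\sqcup U'$ with both parts nonempty, and let $\delta=\prod_{i\in U,\,j\in U'}(x_i-x_j)$. After $\delta$ is inverted, multiplication gives an isomorphism of complexes
$$\bigoplus_{i+j=k}G_i(U)\otimes_\C G_j(U')\cong G_k .$$
\end{proposition}
\begin{proof}
The polynomials $\prod_{i\in U}(z-x_i)$ and $\prod_{j\in U'}(z-x_j)$ have resultant $\pm\delta$. Hence there is an $e(z)\in S[\delta^{-1}][z]$ with $e(x_i)=1$ for $i\in U$ and $e(x_j)=0$ for $j\in U'$. The elements $\langle ef\rangle$ and $\langle(1-e)f\rangle$ are the generators of $K(U)$ and $K(U')$ attached to $f$, and their sum is $\langle f\rangle$. Therefore $K=K(U)\otimes K(U')$ after localization.

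It remains to compare the filtrations. The complex $G_k$ is isomorphic to the space of top parts of elements of $F_k$, where the top part collects the monomials with exactly $k$ bare indices. Choose bases of $K(U)$ and $K(U')$ adapted to their filtrations. In each basis the top parts are linearly independent. The number of bare indices is additive, so the products of basis elements again have independent top parts. These products thus form an adapted basis of $K(U)\otimes K(U')$. Inverting $\delta$ does not affect bare indices, and the claim follows.
\end{proof}

\section{The resolution}

For a set partition $\pi$ of $[n]$, let $V_\pi\subseteq\operatorname{Spec}S$ be the subspace on which $x_i=x_j$ whenever $i$ and $j$ share a block. Let $\delta_\pi$ be the product of the $x_i-x_j$ over the pairs $i<j$ in different blocks.

\begin{theorem}\label{tCM}
For $1\le k\le n$, the complex $G_k$ is a free resolution of $L_k$ over $S$, of length at most $n-k$. The module $L_k$ is Cohen--Macaulay of dimension $k$, and is supported on the $V_\pi$ with $k$ blocks. For each such $\pi$, multiplication gives
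\begin{equation}\label{local}
L_k[\delta_\pi^{-1}]\cong\Big(\bigotimes_{B\in\pi}L_1(B)\Big)[\delta_\pi^{-1}].
\end{equation}
In particular, $J_k$ is the largest submodule of $Q_n$ of dimension at most $k$.
\end{theorem}
\begin{proof}
We show by induction on $n$ that, for every $k\geq0$, the homology of $G_k$ is $L_k$ in degree zero and vanishes in positive degrees.

Suppose first that $k\ge1$. If we count each $v_i$ as having degree one in $\mathbf y$, then $d$ is homogeneous. Each homogeneous part of $G_k$ is a complex of free $S$-modules of finite rank, and we treat these parts separately.

A point of $\operatorname{Spec}S$ whose coordinates are not all equal lies in one of the open sets $\delta\neq0$ of Proposition \ref{pfactor}. By induction and the K\"unneth formula, $G_k$ is exact there in positive degrees. So its homology in positive degrees is supported on the line $x_1=\dots=x_n$.

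If this homology were nonzero, we could localize at a minimal prime of its support, where it has finite length. That prime has height at least $n-1$, while the complex has length at most $n-k\le n-1$. This contradicts (D). The argument also covers $n=1$.

It follows that $K/F_j$ is exact in positive degrees for every $j\ge0$. The exact sequence
$$0\to G_k\to K/F_{k-1}\to K/F_k\to0$$
and Proposition \ref{pfree} now give $H_0(G_k)=J_k/J_{k-1}$.

For $k=0$, both $K$ and $K/F_0$ resolve $Q_n$, by Propositions \ref{pK} and \ref{pfirst}. So $G_0$ has no homology at all, and the induction is complete.

Taking homology in Proposition \ref{pfactor} and iterating, we find for any $\pi=\{B_1,\dots,B_r\}$ that
$$L_k[\delta_\pi^{-1}]\cong\bigoplus_{k_1+\dots+k_r=k}\big(L_{k_1}(B_1)\otimes\dots\otimes L_{k_r}(B_r)\big)[\delta_\pi^{-1}].$$
Since $L_0=0$, this is zero for $r>k$, and it is \eqref{local} for $r=k$. Therefore $L_k$ is supported where the $x_i$ take at most $k$ values, and $\dim L_k\le k$. On the other hand, the resolution shows that $L_k$ has depth at least $k$. So $L_k$ is either zero or Cohen--Macaulay of dimension $k$. Theorem \ref{tchar}, whose proof allows for both cases, will show that it is not zero.

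Finally, $Q_n/J_k$ is filtered by the $L_j$ with $j>k$. None of these has a nonzero submodule of dimension at most $k$.
\end{proof}

\section{The centers of the blocks}

A Cohen--Macaulay module has no embedded primes. Theorem \ref{tCM} therefore gives an injection
\begin{equation}\label{inj}
L_k\hookrightarrow\bigoplus_{|\pi|=k}L_k[\delta_\pi^{-1}].
\end{equation}
For a block $B$, let $c_B$ be the average of the $x_i$ with $i\in B$. On the right side of \eqref{inj} we define operators $\varepsilon_0,\dots,\varepsilon_k$. On the summand indexed by $\pi$, the operator $\varepsilon_j$ multiplies by the elementary symmetric polynomial $e_j(c_B:B\in\pi)$. These operators are homogeneous, and they commute with $\Cxy$ and with $S_n$. It is not clear from the definition that they preserve $L_k$.

\begin{proposition}\label{pcenter}
The operators $\varepsilon_j$ preserve $L_k$. In fact, for $|D|=n-k$,
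\begin{equation}\label{eps}
\varepsilon_j\,y_D=e_j(x_i:i\notin D)\,y_D .
\end{equation}
On the summand indexed by $\pi$, the power sum $p_r$ acts as $\sum_{B\in\pi}|B|\,c_B^r$.
\end{proposition}
\begin{proof}
We work in \eqref{local} and apply Proposition \ref{pfirst} to each block. The image of $y_D$ is zero if $D$ contains a whole block. Otherwise the complement of $D$ has exactly one element $i_B$ in each block $B$. The image of $y_D$ is then $\bigotimes_By_{B\setminus i_B}$, and $x_{i_B}$ acts on it as $c_B$. This proves \eqref{eps} in every summand. Since the $y_D$ generate $L_k$, the operators preserve $L_k$. The statement about $p_r$ is the last claim of Proposition \ref{pfirst}, summed over the blocks.
\end{proof}

\begin{proposition}\label{psop}
The module $L_k$ is finite and free over $\C[p_1,\dots,p_k]$, and also over $\C[\varepsilon_1,\dots,\varepsilon_k]$. For $r>k$ we have $p_rL_k\subseteq(p_1,\dots,p_k)L_k$.
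\end{proposition}
\begin{proof}
On $V_\pi$ the equations $p_1=\dots=p_k=0$ read $\sum_B|B|c_B^r=0$ for $1\le r\le k$. The weights are positive, and the $c_B$ take at most $k$ distinct nonzero values. The Vandermonde determinant therefore forces every $c_B$ to vanish. Thus $p_1,\dots,p_k$ is a homogeneous system of parameters for a Cohen--Macaulay module, and $L_k$ is free over it.

By Theorem \ref{tCM}, $x_i-c_B$ is nilpotent on $L_1(B)$ for $i\in B$. So \eqref{inj} shows that $\sum_j(-1)^j\varepsilon_jx_i^{k-j}$ is nilpotent on $L_k$. Hence $L_k$ is finite over $\C[\varepsilon_1,\dots,\varepsilon_k]$ as well as over $S$. Its depth over either ring equals its depth over $S[\varepsilon_1,\dots,\varepsilon_k]$. That depth is $k$, which gives the second freeness statement.

By Proposition \ref{pcenter}, the recurrence $\sum_{j=0}^k(-1)^j\varepsilon_jp_{r-j}=0$ holds on $L_k$ for $r\geq k$. When $r>k$ it does not involve $p_0$, and the last claim follows by induction on $r$.
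\end{proof}

\section{The Frobenius characteristic}

We compute the modules $W_b$ a second time, layer by layer. By \eqref{KN}, $W_b$ is a quotient of $K_b$. In this quotient $\langle f_1\rangle\cdots\langle f_b\rangle$ vanishes whenever $w$ divides some $f_s$, and every $\tr(wf)$ acts as zero. So there is a surjection
$$Q_n\otimes\textstyle\bigwedge^b\C[z]\longrightarrow W_b .$$
Let $W_b^k$ be the image of $J_k\otimes\bigwedge^b\C[z]$, and let $Z_k$ be the span of $1,z,\dots,z^{k-1}$.

\begin{proposition}\label{pW}
The induced map $L_k\otimes\bigwedge^bZ_k\to W_b^k/W_b^{k-1}$ is an isomorphism.
\end{proposition}
\begin{proof}
For $b=0$ this is the equality $W_0=Q_n$, so let $b\geq1$. For $|D|=n-k$ and $f_1\in\C[z]$, the polynomial
$$f_1(z)\prod_{i\in D}(y_i-w)\prod_{i\notin D}(z-x_i)$$
vanishes at $(z,w)=P_j$ for every $j$. Its bracket is therefore zero in $K$. Multiply this relation by $\langle f_2\rangle\cdots\langle f_b\rangle$ and pass to $W_b$, where the terms containing $w$ disappear. By \eqref{eps}, for every $\ell\in L_k$ the element
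$$\sum_{j=0}^k(-1)^j(\varepsilon_j\ell)\otimes\big(z^{k-j}f_1\wedge f_2\wedge\dots\wedge f_b\big)$$
maps to zero in $W_b^k/W_b^{k-1}$. These relations lower any exponent of $z$ that is at least $k$. Hence our map is surjective.

For injectivity, take $0\le r_1<\dots<r_b<k$. The operator
$$\iota_{z^{r_b}}\cdots\iota_{z^{r_1}}:W_b\to W_0=Q_n$$
sends $g\langle z^{s_1}\rangle\cdots\langle z^{s_b}\rangle$ to $g\det(p_{r_i+s_j})$. In particular it carries $W_b^m$ into $J_m$ for every $m$. Taken together, these operators give the second arrow in
$$L_k\otimes\textstyle\bigwedge^bZ_k\longrightarrow W_b^k/W_b^{k-1}\longrightarrow L_k\otimes\bigwedge^bZ_k^* .$$
The composite is the $b$-th exterior power of the Hankel matrix $(p_{r+s})_{0\le r,s<k}$. On $V_\pi$, for $\pi=\{B_1,\dots,B_k\}$, the determinant of that matrix is
$$\prod_i|B_i|\prod_{i<j}(c_{B_i}-c_{B_j})^2\neq0 .$$
So the determinant lies in no associated prime of $L_k$. It is a nonzerodivisor on $L_k$, and the composite is injective.
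\end{proof}

We can now finish the proof of the main result.

\begin{theorem}\label{tchar}
For $1\le k\le n$,
$$\Frob L_k=\frac{\nabla E_{n,k}}{(q;q)_k}.$$
\end{theorem}
\begin{proof}
The isomorphisms of Proposition \ref{pW} respect the bigrading and the action of $S_n$. Therefore
$$\sum_b(-u)^b\Frob W_b=\sum_k\sum_b(-u)^be_b(1,q,\dots,q^{k-1})\Frob L_k=\sum_k(u;q)_k\Frob L_k .$$
By Proposition \ref{pK} and \eqref{defE}, the left side equals $\sum_k(u;q)_k\nabla E_{n,k}/(q;q)_k$. The polynomials $(u;q)_k$ are linearly independent, so we may compare their coefficients.
\end{proof}

\begin{theorem}\label{tDR}
Let $\bar J_k$ be the ideal of $DR_n$ generated by the $y_D$ with $|D|=n-k$. Then
$$\bar J_k/\bar J_{k-1}\cong L_k/(p_1,\dots,p_k)L_k,$$
and this module has Frobenius characteristic $\nabla E_{n,k}$. In particular \eqref{quot} holds.
\end{theorem}
\begin{proof}
The right side has characteristic $\nabla E_{n,k}$, by Proposition \ref{psop} and Theorem \ref{tchar}. It maps onto the left side, because the $p_r$ with $r>0$ vanish in $DR_n$. The sum of these characteristics over $k$ is $\nabla e_n$, which is $\Frob DR_n$ by \cite{H2}. So none of the maps has a kernel.
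\end{proof}

\section{Further Comments}

\subsection{The specialization $q=1$}

Regard $L_k$ as an equivariant vector bundle over $\operatorname{Spec}\C[\varepsilon_1,\dots,\varepsilon_k]$, the space of $k$ unordered points on the line. Its fiber at the origin is bigraded, with characteristic $\nabla E_{n,k}$.

A fiber over $k$ distinct points $a_1,\dots,a_k$ keeps only the grading in $\mathbf y$. By \eqref{local}, it is
$$\bigoplus_{(B_1,\dots,B_k)}\ \bigotimes_{i=1}^kL_1(B_i)/(c_{B_i}-a_i)L_1(B_i),$$
where the sum runs over the ordered set partitions of $[n]$. The two fibers are isomorphic as $S_n$-modules graded in $\mathbf y$. This says that
$$\nabla E_{n,k}\Big|_{q=1}=\sum_{\substack{\alpha_1+\dots+\alpha_k=n\\ \alpha_i>0}}\ \prod_{i=1}^k\nabla E_{\alpha_i,1}\Big|_{q=1}.$$
Summing over $k$ recovers the factorization in the introduction, with no use of lattice paths. The $k$ returns of a path to the diagonal correspond to the $k$ points of the line at which $P_1,\dots,P_n$ have gathered.

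\subsection{The associated primes}

Take dimensions in that factorization. If $\tau=se^\tau$ is the tree function, then
$$\sum_{n\ge0}(n+1)^{n-1}\frac{s^n}{n!}=e^\tau\qquad\text{and}\qquad 1-e^{-\tau}=\sum_{n\ge1}(n-1)^{n-1}\frac{s^n}{n!},$$
with $0^0=1$. So $J_1$ is free of rank $(n-1)^{n-1}$ over $\C[\bar x]$.

Let $\mathfrak p_\pi\subset\Cxy$ be the prime generated by $y_1,\dots,y_n$ and the equations of $V_\pi$. By Theorem \ref{tCM}, every associated prime of $Q_n$ has this form. If $\pi$ has $k$ blocks, the largest submodule of finite length in $(Q_n)_{\mathfrak p_\pi}$ is $(J_k)_{\mathfrak p_\pi}=(L_k)_{\mathfrak p_\pi}$. By \eqref{local}, its length is
$$\prod_{B\in\pi}(|B|-1)^{|B|-1}.$$
Thus every $\mathfrak p_\pi$ is associated, with this multiplicity.

The resolution also shows that the part of $Q_n$ of degree $m<n$ in $\mathbf y$ has projective dimension at most $m$ over $S$. Indeed, $J_{n-m-1}$ is zero in that degree, and $K/F_{n-m-1}$ has length at most $m$.

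\subsection{The Delta Conjecture}

Zabrocki \cite{Z} proposed a module for the Delta Conjecture by adjoining anticommuting variables $\theta_1,\dots,\theta_n$. The analogue of $Q_n$ is the quotient by the power sums that involve $\mathbf y$ or $\boldsymbol\theta$. We expect it to be sequentially Cohen--Macaulay as well. Its layer of dimension $k$ and fermionic degree $m$ should have characteristic $\Theta_{e_m}\nabla E_{n-m,k}/(q;q)_k$, where $\Theta_{e_m}$ is the Theta operator of \cite{DIV}. We have not proved this. The first obstacle is the lack of a version of (A) with anticommuting variables.

\begin{thebibliography}{99}

\bibitem{BGLQZ} H. Bai, F. Gu, Z. Lin, D. Qiu, and M. Zhang.
A proof of the Theta conjecture. \emph{arXiv:2611.12451}, 2026.

\bibitem{BHMPS} J. Blasiak, M. Haiman, J. Morse, A. Pun, and G. H. Seelinger.
A proof of the extended Delta conjecture. \emph{Forum Math. Pi}, 11, 2023.

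\bibitem{BL} P. Boixeda Alvarez and I. Losev.
Affine Springer fibers, Procesi bundles, and representations. \emph{arXiv:2104.09543}, 2021.

\bibitem{CM} E. Carlsson and A. Mellit.
A proof of the shuffle conjecture. \emph{J. Amer. Math. Soc.}, 31:661--697, 2018.

\bibitem{CM2} E. Carlsson and A. Mellit.
A combinatorial formula for the nabla operator. \emph{arXiv:2012.01627}, 2020.

\bibitem{CO} E. Carlsson and A. Oblomkov.
Affine Schubert calculus and double coinvariants. \emph{arXiv:1801.09033}, 2018.

\bibitem{DIV} M. D'Adderio, A. Iraci, and A. Vanden Wyngaerd.
Theta operators, refined Delta conjectures, and coinvariants. \emph{Adv. Math.}, 376, 2021.

\bibitem{DM} M. D'Adderio and A. Mellit.
A proof of the compositional Delta conjecture. \emph{Adv. Math.}, 402:108342, 2022.

\bibitem{GH} A. M. Garsia and J. Haglund.
A proof of the $q,t$-Catalan positivity conjecture. \emph{Discrete Math.}, 256:677--717, 2002.

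\bibitem{HRW} J. Haglund, J. B. Remmel, and A. T. Wilson.
The Delta Conjecture. \emph{Trans. Amer. Math. Soc.}, 370:4029--4057, 2018.

\bibitem{H1} M. Haiman.
Hilbert schemes, polygraphs and the Macdonald positivity conjecture. \emph{J. Amer. Math. Soc.}, 14:941--1006, 2001.

\bibitem{H2} M. Haiman.
Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. \emph{Invent. Math.}, 149:371--407, 2002.

\bibitem{PS} C. Peskine and L. Szpiro.
Dimension projective finie et cohomologie locale. \emph{Publ. Math. IH\'ES}, 42:47--119, 1973.

\bibitem{R} M. Romero.
The Delta Conjecture at $q=1$. \emph{Trans. Amer. Math. Soc.}, 369:7509--7530, 2017.

\bibitem{So} L. Solomon.
Invariants of finite reflection groups. \emph{Nagoya Math. J.}, 22:57--64, 1963.

\bibitem{St} R. P. Stanley.
\emph{Combinatorics and Commutative Algebra}. Birkh\"auser, second edition, 1996.

\bibitem{Z} M. Zabrocki.
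A module for the Delta conjecture. \emph{arXiv:1902.08966}, 2019.

\end{thebibliography}
\end{document}
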